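\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\title{Weak Fano Models of Log Calabi--Yau Pairs}
\author{Claude}
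\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of deciding which varieties are stably birational to weak Fano manifolds. Let $(Y,D)$ be a projective toroidal pair such that $-(K_Y+D)$ is nef and $D$ is the support of an effective ample divisor. We construct a smooth projective variety $X$ over $Y$, birational to $Y\times\PP^r$, whose anticanonical divisor is big and base point free. We do the same for two classes of log Fano pairs with standard coefficients. As an application, we prove the weak Fano form of Bondal's visitor conjecture for transversal complete intersections of arbitrary degree in such a $Y$, when $Y$ is smooth. The manifolds we construct are not Fano, and the corresponding questions for Fano manifolds are not settled here.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
We work over $\CC$. A \emph{weak Fano manifold} is a smooth projective variety whose anticanonical divisor is nef and big. If a weak Fano manifold surjects onto a normal projective variety $Y$, then $Y$ is of Fano type \cite{PS,FG}. Little seems to be known in the converse direction. Given $Y$ of Fano type, one would like to find a weak Fano manifold over $Y$ with rational generic fiber. It would have the same stable birational invariants as $Y$, and for smooth $Y$ its derived category would contain that of $Y$.

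Constructions of this kind are relevant to several open problems. A.~Bondal asked whether every smooth projective variety $S$ is a \emph{Fano visitor}, that is, whether $\Db(S)$ embeds in the derived category of a Fano manifold. Y.-H.~Kiem, I.-K.~Kim, H.~Lee, and K.-S.~Lee proved this for complete intersections in projective space \cite{KKLL}; see \cite{KL} for further cases and variants. The first Fano manifolds with non-trivial Brauer group were found only recently, by J.~C.~Ottem and J.~V.~Rennemo \cite{OR}. X.~Lin, N.~Zhang, and S.~Zhang have constructed a stably irrational weak Fano fourfold with a full exceptional collection, and conjecture that no Fano example exists \cite{LZZ}. In each case, the difficulty is to obtain smoothness and positivity of the anticanonical class at the same time.

\subsection{Main results}
Our first result concerns toroidal pairs, see \S\ref{sec:prelim} for the definition. The basic example is a smooth variety together with a simple normal crossing divisor.

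\begin{thm}\label{thm:main}
Let $(Y,D)$ be a projective toroidal pair, with $D=\sum D_i$. Assume that $-(K_Y+D)$ is nef, and that there are positive integers $a_i$ such that $\sum a_iD_i$ is Cartier, nef, and big. Then there is a smooth projective variety $X$ with a morphism $f:X\to Y$ such that:
\begin{enumerate}[label={(\alph*)}]
\item $-K_X$ is big and base point free;
\item $X$ is birational over $Y$ to $Y\times\PP^r$ for some $r$.
\end{enumerate}
\end{thm}

\noindent The theorem places no restriction on how negative $-K_Y$ may be on curves in $D$. It applies, for example, to every projective toric variety. The analogous statement with $X$ Fano is false, since a normal projective surface which is the image of a Fano manifold has Picard number at most nine \cite{casagrande}.

We can also treat some pairs for which $-(K_Y+D)$ is not nef.

\begin{thm}\label{thm:orbifold}
Let $Y$ be a smooth projective variety, $D=\sum D_i$ a simple normal crossing divisor, and $n_i$ positive integers such that
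\[
-\Big(K_Y+\sum \big(1-\tfrac{1}{n_i}\big)D_i\Big)
\]
is nef and big. Assume either that all $n_i$ are equal, or that no three components of $D$ meet. Then the conclusion of Theorem \ref{thm:main} holds.
\end{thm}

Example \ref{ex:cubic} gives infinitely many families of stably irrational threefolds to which both theorems apply. Our application to Bondal's problem is the following:

\begin{thm}\label{thm:visitor}
Let $Y$ be a smooth projective variety and $D$ a reduced divisor. Assume that $-(K_Y+D)$ is nef and that $D$ is the support of an effective ample divisor. Let $S_1,\ldots,S_c$ be smooth divisors such that $D+S_1+\cdots+S_c$ is reduced with simple normal crossings. Then there is a weak Fano manifold $X$ and a fully faithful exact functor
\[
\Db(S_1\cap\cdots\cap S_c)\to\Db(X).
\]
\end{thm}

\noindent The $S_j$ need not be nef, and there is no bound on their degrees. In particular, the theorem applies to every smooth hypersurface in a Fano manifold with base point free anticanonical system (Example \ref{ex:fano}).

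These results do not solve Bondal's problem, nor do they decide the conjecture of \cite{LZZ}. If $\dim Y>0$, the manifold $X$ that we construct is never Fano, see Remark \ref{rem:notfano}. We also do not know whether every variety of Fano type is stably birational to a weak Fano manifold.

\subsection{Our approach}
Put $A=-(K_Y+\sum(1-1/n_i)D_i)$. The relative spectrum of $\bigoplus_{k\geq 0}\CO_Y(\lfloor kA\rfloor)$ has a $\Gm$-action and a volume form of weight one. Its singularities are those of cones over lattice polytopes, and these polytopes fit together in a complex. A unimodular triangulation of this complex gives a crepant resolution $Z$. In the setting of Theorem \ref{thm:main} we are free to dilate the complex, so such a triangulation exists by the theorem of Knudsen, Mumford, and Waterman.

It remains to make $Z$ compact. Adding a divisor at infinity creates singularities which in general have no crepant resolution. Instead we take the $m$th power $h$ of the fiber coordinate, introduce $m$ new variables of weight one subject to the equation
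\[
w_0w_1\cdots w_{m-1}=h,
\]
and divide by $\Gm$. This hypersurface always has a crepant resolution, and the action on it is free where $w\neq 0$. Its volume form still has weight one. The anticanonical bundle of the quotient is therefore pulled back from the tautological bundle on a projective bundle over $Y$.

\subsection{Other related literature}
The closest earlier result that we know is the weak Fano model in \cite{LZZ}, which is obtained from one particular fourfold by explicit antiflips. The Fano hosts of \cite{KKLL} come from the Cayley trick, after enlarging the ambient projective space.

Several of our ingredients are classical. The graded rings of $\QQ$-divisors and their canonical modules were studied by K.~Watanabe \cite{watanabe}. D.~Dais, C.~Haase, and G.~Ziegler showed that toric complete intersection singularities have projective crepant resolutions \cite{DHZ}. We need a global version for certain hypersurfaces, which we obtain by principalizing with codimension two blow-ups as in \cite{goward}. The blow-up along a hypersurface of the boundary used in \S\ref{sec:ci} is familiar from mirror symmetry, see \cite{AAK,GHK}.

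\subsection{Organization}
In \S\ref{sec:toroidal} we attach a polyhedral complex to a weighted toroidal pair and triangulate it. In \S\ref{sec:crepant} we construct the two crepant resolutions described above. We combine them in \S\ref{sec:models} to prove Theorems \ref{thm:main} and \ref{thm:orbifold}. Theorem \ref{thm:visitor} is proved in \S\ref{sec:derived}, and \S\ref{sec:examples} contains examples.

\section{Toroidal pairs}\label{sec:toroidal}
\subsection{Preliminaries}\label{sec:prelim}
A \emph{toroidal pair} $(Y,D)$ consists of a normal variety $Y$ and a reduced divisor $D=D_1+\cdots+D_s$ with normal components, such that $(Y,D)$ is analytically locally isomorphic to a toric variety with its toric boundary. This is a toroidal embedding without self-intersection in the sense of \cite[Chapter II]{KKMS}. The divisor $K_Y+D$ is Cartier, since $\omega_Y(D)$ is locally generated by the invariant volume form of the torus.

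Each stratum of $(Y,D)$ determines a lattice $N_\sigma$ and a full-dimensional cone $\sigma\subseteq N_\sigma\otimes\RR$. The rays of $\sigma$ correspond to the components $D_i$ containing the stratum, and we denote their primitive generators by $v_i$. These cones form a conical polyhedral complex.

A subdivision of a polyhedral complex is \emph{projective} if there is a continuous rational piecewise linear function which is convex on each cell, and whose domains of linearity in that cell are the maximal cells of its subdivision. A lattice simplex is \emph{unimodular} if its vertices form an affine basis of the lattice in its affine span. We will use two results from \cite{KKMS}.

\begin{thm}[{\cite[Chapter II, \S2]{KKMS}}]\label{thm:modification}
A projective rational subdivision of the conical complex of a toroidal pair determines a projective birational morphism from another toroidal pair. In local toric models, it is the toric morphism defined by the subdivision.
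\end{thm}

\begin{thm}[{\cite[Chapter III, Theorem 4.1]{KKMS}}]\label{thm:KMW}
Let $Q$ be a finite complex of lattice polytopes. Then for some positive integer $\nu$, the dilation $\nu Q$ has a projective unimodular triangulation.
\end{thm}

\subsection{Weights}
\begin{defn}
A \emph{system of weights} on a toroidal pair $(Y,D)$ is a tuple $\bn=(n_1,\ldots,n_s)$ of positive integers such that $\sum D_i/n_i$ is $\QQ$-Cartier. We set
\[
A(\bn)=-(K_Y+D)+\sum_i\frac{1}{n_i}D_i=-\Big(K_Y+\sum_i\big(1-\tfrac1{n_i}\big)D_i\Big).
\]
\end{defn}

The $\QQ$-Cartier condition means that on each cone $\sigma$ there is a linear function $\ell$ with $\ell(v_i)=1/n_i$. This is the log discrepancy function of the pair $(Y,\sum(1-1/n_i)D_i)$, which is therefore klt. The lattice polytopes
\[
Q_\sigma=\{v\in\sigma\ |\ \ell(v)\leq 1\}=\conv\big(\{0\}\cup\{n_iv_i\ |\ v_i\in\sigma\}\big)
\]
and their faces form a complex, which we denote by $Q(\bn)$. Note that $Q(\nu\bn)=\nu Q(\bn)$.

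\begin{defn}
A system of weights $\bn$ is \emph{admissible} if $Q(\bn)$ has a projective unimodular triangulation.
\end{defn}

\begin{prop}\label{prop:admissible}
Let $\bn$ be a system of weights on a toroidal pair $(Y,D)$.
\begin{enumerate}[label={(\roman*)}]
\item Some positive multiple of $\bn$ is admissible.\label{adm1}
\item If $Y$ is smooth and all $n_i$ are equal, then $\bn$ is admissible.\label{adm2}
\item If no three components of $D$ meet, then $\bn$ is admissible.\label{adm3}
\end{enumerate}
\end{prop}
\begin{proof}
Claim \ref{adm1} is Theorem \ref{thm:KMW}.

For claim \ref{adm2}, let $n$ be the common value of the $n_i$. Sending $v_i$ to the $i$th standard basis vector identifies each cell of $Q(\bn)$ with a face of
\[
n\Delta=\{x\in\RR^s_{\geq0}\ |\ x_1+\cdots+x_s\leq n\},
\]
compatibly with inclusions of cells. The hyperplanes $x_i+x_{i+1}+\cdots+x_j=e$ for $i\leq j$ and $e\in\ZZ$ form the affine Coxeter arrangement of type $A_s$. They cut $n\Delta$ into unimodular simplices. These are the domains of linearity of the convex function
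\[
\sum_{i\leq j}\sum_{e=0}^n|x_i+\cdots+x_j-e|.
\]
Restricting to faces gives the desired triangulation of $Q(\bn)$.

In case \ref{adm3}, the complex $Q(\bn)$ consists of simplices of dimension at most two. Perform stellar subdivisions at all of its lattice points in turn. The resulting subdivision is projective, and its simplices contain no lattice points other than their vertices. In dimension at most two, such simplices are unimodular.
\end{proof}

\section{Crepant resolutions}\label{sec:crepant}
Throughout this section, $(Y,D)$ is a projective toroidal pair with an admissible system of weights $\bn$. We fix a non-zero rational top form $\eta$ on $Y$, take $K_Y=\divi(\eta)$, and write $A=A(\bn)$. We also fix an integer $m\geq2$ such that $mA$ is Cartier, and set $\mcL=\CO_Y(mA)$. By a \emph{volume form} on a smooth variety we mean a regular top form without zeros.

\subsection{The relative cone}\label{sec:cone}
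Define
\[
Z_0=\spec_Y\bigoplus_{k\geq0}\CO_Y(\lfloor kA\rfloor)z^k,\qquad T=\spec_Y\bigoplus_{j\geq0}\mcL^{\otimes j}z^{jm}.
\]
The group $\Gm$ acts on both varieties, with $z$ of weight one. The variety $T$ is the total space of $\mcL^{-1}$. The natural map $Z_0\to T$ is finite and surjective, because $\lfloor(k+m)A\rfloor=\lfloor kA\rfloor+mA$. We denote by $h$ the tautological section of the pullback of $\mcL^{-1}$ to $T$, and also its pullback to any variety over $T$. It has weight $m$. The function field of $Z_0$ is $\CC(Y)(z)$, and
\[
\Omega=\eta\wedge dz
\]
is a rational top form of weight one.

\begin{prop}\label{prop:Z}
There is a $\Gm$-equivariant projective birational morphism $Z\to Z_0$ such that $Z$ is smooth, $\Omega$ is a volume form on $Z$, and the support of the zero divisor of $h$ on $Z$ has simple normal crossings.
\end{prop}
\begin{proof}
Consider a local toric model of $(Y,D)$ with cone $\sigma$, and let $\eta_0$ be the invariant volume form of its torus. Write $\eta=\phi\eta_0$. Replacing $\eta$ by $\eta_0$ and $z$ by $\phi z$ changes neither $Z_0$ nor $\Omega$. We may thus assume locally that $\eta=\eta_0$, so that $K_Y=-D$ and $A=\sum D_i/n_i$.

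The sheaf $\CO_Y(\lfloor kA\rfloor)$ is then generated by the characters $\chi^u$ satisfying
\[
\langle u,n_iv_i\rangle+k\geq0\qquad\text{for all }v_i\in\sigma.
\]
Hence over this chart $Z_0$ is the toric variety defined by the cone over $Q_\sigma\times\{1\}$. The function $z$ is the character given by the last coordinate, and $\Omega$ is $z$ times the invariant volume form.

Let $D_{Z_0}$ be the union of the zero section of $Z_0\to Y$ and the preimage of $D$. By the local description, there is a unique prime divisor over each local branch of $D$. The components of $D_{Z_0}$ are therefore locally toric prime divisors, and so they are normal. Thus $(Z_0,D_{Z_0})$ is a toroidal pair.

Over the stratum of $Y$ with cone $\sigma$ there are exactly two strata of $Z_0$. One lies in the zero section and corresponds to the cone over $Q_\sigma$. The other is its complement, which is connected since its fibers are single $\Gm$-orbits. It corresponds to the cone over $Q_\sigma\cap\{\ell=1\}$. The conical complex of $(Z_0,D_{Z_0})$ is therefore the cone over $Q(\bn)$.

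Choose a projective unimodular triangulation of $Q(\bn)$, and let $Z\to Z_0$ be the morphism given by Theorem \ref{thm:modification}. Then $Z$ is smooth and its boundary has simple normal crossings. The zeros of $h$ lie in this boundary. Over each of the above charts $Z\to Z_0$ is toric and $\Gm$ acts through the torus, so the action lifts to $Z$. Finally, every ray of the subdivision has a primitive generator of the form $(v,1)$. Along the corresponding divisor $z$ has a simple zero and the invariant volume form has a simple pole. Hence $\Omega$ has neither zeros nor poles on $Z$.
\end{proof}

\subsection{A binomial hypersurface}\label{sec:binomial}
Let
\[
V=\spec_Y\Sym\big(\mcL\oplus\CO_Y^{\oplus(m-1)}\big),
\]
with $\Gm$ acting by scaling the fibers. Denote the fiber coordinates by $w_0,\ldots,w_{m-1}$. All have weight one. Here $w_1,\ldots,w_{m-1}$ are functions, while $w_0$ is a section of the pullback of $\mcL^{-1}$. The product of the $w_j$ defines an equivariant map $V\to T$. We set
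\[
H=Z\times_TV=\{w_0\cdots w_{m-1}=h\}\subset M:=Z\times_YV.
\]
The variety $M$ is smooth, being a vector bundle over $Z$. The open subset $H^*=\{h\neq0\}$ of $H$ is isomorphic to $\{h\neq0\}\times\Gm^{m-1}\subset Z\times\Gm^{m-1}$, since there we may solve for $w_0$.

\begin{prop}\label{prop:H}
There is a smooth irreducible variety $\wt H$ with a $\Gm$-action and an equivariant projective morphism $\wt H\to H$, which is an isomorphism over $H^*$, such that $\wt H$ has a volume form of weight one.
\end{prop}
\begin{proof}
Write $\alpha=w_0\cdots w_{m-1}$ and $\beta=h$. These are sections of the same line bundle on $M$. Their divisors have the form
\[
F=\sum_aF_a,\qquad G=\sum_bk_bG_b,
\]
where the $F_a$ and $G_b$ are smooth, the $k_b$ are positive, and $\sum F_a+\sum G_b$ is reduced with simple normal crossings. We allow the $G_b$ to be disconnected.

Suppose that $F$ and $G$ meet. Choose a pair $(a,b)$ with $F_a\cap G_b\neq\emptyset$ and with $k_b$ as large as possible. Let $\pi:M'\to M$ be the blow-up of $F_a\cap G_b$, and $E$ its exceptional divisor. The center is smooth of codimension two and is $\Gm$-invariant. Divide $\pi^*\alpha$ and $\pi^*\beta$ by the equation of $E$ to obtain sections $\alpha'$ and $\beta'$. The divisor of $\alpha'$ is the strict transform of $F$. The divisor of $\beta'$ is the strict transform of $G$ plus $(k_b-1)E$. These divisors are again of the above form. For $H'=\{\alpha'=\beta'\}$ we have $H'=\pi^*H-E$, and hence
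\begin{equation}\label{eq:crepant}
K_{M'}+H'=\pi^*(K_M+H).
\end{equation}

The strict transforms of $F_a$ and $G_b$ are disjoint, and $E$ has multiplicity less than $k_b$. Thus either the largest multiplicity occurring in an intersecting pair has dropped, or it is unchanged and occurs for fewer pairs. After finitely many steps we reach a smooth variety $\wt M$ with sections $\wt\alpha,\wt\beta$ that have no common zeros. Set $\wt H=\{\wt\alpha=\wt\beta\}$. This is the fiber over $1$ of the morphism
\[
\varphi=\wt\alpha/\wt\beta:\wt M\to\PP^1.
\]
All centers lie over $\{h=0\}$, so $\wt H\to H$ is an isomorphism over $H^*$.

We check smoothness locally over $Z$. Choose analytic coordinates $t_1,\ldots,t_d$ on $Z$ and a local trivialization of the pullback of $\mcL^{-1}$ in which $h$ is a monomial in the $t_i$. Then $M$ is locally an open subset of $\CC^{d+m}$, all of our blow-ups are restrictions of toric blow-ups, and $\varphi$ is a non-trivial character. The torus permutes the fibers of $\varphi$ over $\PP^1\setminus\{0,\infty\}$ transitively. By generic smoothness they are all smooth. Since they are disjoint, none of them contains a torus-invariant divisor. Thus $\wt H$ is smooth and $H^*$ is dense in it. In particular, $\wt H$ is irreducible.

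Finally, consider the rational form
\[
\frac{\Omega\wedge dw_0\wedge\cdots\wedge dw_{m-1}}{w_0\cdots w_{m-1}-h}
\]
on $M$. A change of local trivialization of $\mcL$ multiplies the numerator and the denominator by the same unit, so the form is globally defined. By Proposition \ref{prop:Z} it generates $\omega_M(H)$. Its weight is $1+m-m=1$. By \eqref{eq:crepant}, its pullback generates $\omega_{\wt M}(\wt H)$. The Poincar\'e residue of this pullback is a volume form of weight one on $\wt H$.
\end{proof}

\section{Weak Fano models}\label{sec:models}
\subsection{The quotient}
\begin{thm}\label{thm:model}
Let $(Y,D)$ be a projective toroidal pair with an admissible system of weights $\bn$, and assume that $A=A(\bn)$ is nef and big. Then there is an integer $m\geq2$ such that $mA$ is Cartier and base point free. For any such $m$, there is a smooth projective variety $X$ over $Y$, birational over $Y$ to $Y\times\PP^{m-1}$, such that $-K_X$ is big and base point free.
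\end{thm}
\begin{proof}
The pair $(Y,\sum(1-1/n_i)D_i)$ is klt and its log canonical divisor is $-A$. By the basepoint-free theorem \cite[Theorem 3.3]{KM}, $A$ is semiample. This proves the first claim. We now use the notation of \S\ref{sec:crepant}.

Let $V^\circ$ be the complement of the zero section in $V$, and let $P=V^\circ/\Gm$. This is a $\PP^{m-1}$-bundle over $Y$. Local sections of $\CO_P(1)$ are functions of weight one on $V^\circ$, and the direct image of $\CO_P(1)$ on $Y$ is $\mcL\oplus\CO_Y^{\oplus(m-1)}$. In particular, $\CO_P(1)$ is globally generated. It is also big: since $\mcL$ is big, the quantity
\[
h^0(P,\CO_P(k))=\sum_{j=0}^k\binom{k-j+m-2}{m-2}h^0(Y,\mcL^{\otimes j})
\]
grows like $k^{\dim Y+m-1}$.

The morphism $Z\to T$ is projective, surjective, and generically finite. By Proposition \ref{prop:H}, so is the equivariant morphism $\wt H\to V$. Let $\wt H^\circ$ be the preimage of $V^\circ$. The torsor $V^\circ\to P$ is Zariski locally trivial, so locally over $P$ the variety $\wt H^\circ$ is the product of $\Gm$ with the preimage of a local section. Gluing these preimages gives a $\Gm$-torsor
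\[
q:\wt H^\circ\to X
\]
and a proper, surjective, generically finite morphism $g:X\to P$. The variety $X$ is smooth because $\wt H^\circ$ is. Every line bundle on a normal variety with a $\Gm$-action can be linearized \cite{KKLV}, so a line bundle on $\wt H^\circ$ which is ample over $V^\circ$ descends to a $g$-ample line bundle on $X$. Hence $X$ is projective.

Contract the volume form of Proposition \ref{prop:H} with the vector field generating the $\Gm$-action. The result is a nowhere vanishing section of $q^*\omega_X$ of weight one, that is, a trivialization of $\omega_X\otimes g^*\CO_P(1)$. Therefore
\begin{equation}\label{eq:K}
\omega_X^{-1}\cong g^*\CO_P(1),
\end{equation}
and this bundle is big and globally generated.

The function field of $\wt H$ is that of $H^*$, namely $\CC(Y)(z,w_1,\ldots,w_{m-1})$. The $m$ adjoined variables all have weight one. Taking invariants gives
\[
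\CC(X)=\CC(Y)(w_1/z,\ldots,w_{m-1}/z),
\]
so $X$ is birational over $Y$ to $Y\times\PP^{m-1}$.
\end{proof}

\begin{rem}\label{rem:notfano}
The divisor $\{w_0=0\}$ in $P$ is isomorphic to $Y\times\PP^{m-2}$, and $\CO_P(1)$ is trivial on each slice $Y\times\{p\}$. If $\dim Y>0$, it follows from \eqref{eq:K} that $X$ contains curves of anticanonical degree zero.
\end{rem}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:orbifold}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a$ be a positive common multiple of the $a_i$, and set $n_i=a/a_i$. Then $\sum D_i/n_i=\frac1a\sum a_iD_i$ is $\QQ$-Cartier, so $\bn$ is a system of weights. By Proposition \ref{prop:admissible}\ref{adm1}, some multiple $\nu\bn$ is admissible. The divisor
\[
A(\nu\bn)=-(K_Y+D)+\frac{1}{\nu a}\sum a_iD_i
\]
is the sum of a nef divisor and a nef and big divisor. It is thus nef and big, and Theorem \ref{thm:model} applies.
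\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbifold}]
The system of weights $(n_i)$ is admissible by part \ref{adm2} or \ref{adm3} of Proposition \ref{prop:admissible}. Now apply Theorem \ref{thm:model}.
\end{proof}

\section{Derived categories}\label{sec:derived}
\subsection{Pullback}
\begin{lemma}\label{lemma:ff}
Let $f:X\to Y$ be a morphism of smooth projective varieties such that $X$ is birational over $Y$ to $Y\times\PP^r$. Then $Lf^*:\Db(Y)\to\Db(X)$ is fully faithful.
\end{lemma}
\begin{proof}
Let $W$ be a common smooth projective resolution of $X$ and $Y\times\PP^r$ over $Y$. The derived direct images of $\CO_W$ on these two varieties are their structure sheaves. Pushing forward to $Y$ in both ways gives $Rf_*\CO_X\cong\CO_Y$. The claim follows from the projection formula.
\end{proof}

\subsection{Complete intersections}\label{sec:ci}
Let $Y$, $D$, and $S_1,\ldots,S_c$ be as in Theorem \ref{thm:visitor}. Let $Y_j$ be the blow-up of $Y\times\PP^1$ along $S_j\times\{0\}$, and set
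\[
Y'=Y(S_1,\ldots,S_c):=Y_1\times_Y\cdots\times_YY_c,
\]
with structure map $p:Y'\to Y$. Each $Y_j$ is flat over $Y$, and blowing up commutes with flat base change. Hence $Y'$ is obtained from $Y\times(\PP^1)^c$ by successively blowing up the preimages of the loci $S_j\times\{x_j=0\}$, where $x_j$ is the coordinate on the $j$th factor. Let $R$ be the strict transform of $\sum_j(\{x_j=0\}+\{x_j=\infty\})$, and set
\[
D'=p^*D+R.
\]

\begin{lemma}\label{lemma:pair}
The variety $Y'$ is smooth and $D'$ is a reduced simple normal crossing divisor. Moreover, $-(K_{Y'}+D')$ is nef and $D'$ is the support of an effective ample divisor.
\end{lemma}
\begin{proof}
Choose local coordinates on $Y$ in which the components of $D$ and the $S_j$ are distinct coordinate hyperplanes. All blow-ups are then toric with smooth centers of codimension two, and $D'$ is a sum of distinct toric divisors. This gives the first claim.

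Each component of a center lies in exactly one component of the boundary, namely $\{x_j=0\}$. Therefore $K_{Y'}+D'=p^*(K_Y+D)$, and the negative of this divisor is nef.

A fiber of $Y_j\to Y$ is either a line or a chain of two lines. In the second case, each of the two lines meets one of the two sections given by $x_j=0$ and $x_j=\infty$. It follows that $R$ is $p$-ample. If $B$ is an effective ample divisor with support $D$, then $R+k\,p^*B$ is ample for $k\gg0$, and its support is $D'$.
\end{proof}

\begin{lemma}\label{lemma:orlov}
There is a fully faithful exact functor $\Db(S_1\cap\cdots\cap S_c)\to\Db(Y')$.
\end{lemma}
\begin{proof}
The statement does not involve $D$. We prove it by induction on $c$ for every smooth projective $Y$, not necessarily connected. The case $c=0$ is trivial.

For $c>0$, the variety $Y'$ is the blow-up of $Y(S_1,\ldots,S_{c-1})\times\PP^1$ along $C\times\{0\}$, where $C$ is the preimage of $S_c$. Since $S_c$ is transversal to the other $S_j$ and to their intersections, we have
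\[
C\cong S_c(S_1\cap S_c,\ldots,S_{c-1}\cap S_c).
\]
By induction, $\Db(S_1\cap\cdots\cap S_c)$ embeds in $\Db(C)$. By Orlov's theorem \cite{orlov}, the derived category of a smooth center of codimension two embeds in that of the blow-up. Hence $\Db(C)$ embeds in $\Db(Y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:visitor}]
By Lemma \ref{lemma:pair}, Theorem \ref{thm:main} applies to $(Y',D')$ and gives a weak Fano manifold $X$ over $Y'$. Compose the functors of Lemmas \ref{lemma:orlov} and \ref{lemma:ff}.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Cubic surface fibrations}
\begin{example}\label{ex:cubic}
Fix $n\geq2$. Consider the $\PP^3$-bundle over $\PP^1$ whose Cox coordinates have the following degrees:
\[
\begin{array}{cccccc}
s_0&s_1&u&x_1&x_2&x_3\\ \hline
1&1&-n&0&0&0\\
0&0&1&1&1&1
\end{array}
\]
Its nef cone is generated by the base point free classes $F=(1,0)$ and $L=(0,1)$. Let $Y_n$ be a general member of $|3L|$. This is a smooth threefold fibered in cubic surfaces. The divisor $E=\{u=0\}\cap Y_n$ is the product of $\PP^1$ with a smooth plane cubic, and its class is $L-nF$. By adjunction,
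\[
-K_{Y_n}=2F+E.
\]
The curves $\PP^1\times\{p\}$ in $E$ have anticanonical degree $2-n$, so $Y_n$ is not weak Fano for $n\geq3$.

Let $F_0$ and $F_1$ be general fibers. Then $E+F_0+F_1$ is a simple normal crossing anticanonical divisor, and it supports the ample divisor $E+nF_0+F_1\sim L+F$. Theorem \ref{thm:main} therefore applies. To control the dimension, take instead $D=E$ with weight $n$. This weight is admissible by Proposition \ref{prop:admissible}\ref{adm2}, and
\[
nA\sim 2nF+E\sim nF+L
\]
is ample and base point free. By Theorem \ref{thm:model}, $Y_n\times\PP^{n-1}$ is birational to a weak Fano manifold.

I.~Krylov and T.~Okada have shown that, outside two explicit families, a very general smooth cubic surface fibration in a $\PP^3$-bundle over $\PP^1$ is not stably rational \cite{KO}. For large $n$ and very general $Y_n$, the weak Fano manifold above is thus not stably rational.
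\end{example}

\subsection{Subvarieties of Fano manifolds}
\begin{example}\label{ex:fano}
Let $Y$ be a Fano manifold such that $|-K_Y|$ is base point free, and let $S_1,\ldots,S_c$ be smooth divisors whose sum is reduced with simple normal crossings. By Bertini's theorem, a general $D\in|-K_Y|$ is smooth and transversal to all intersections of the $S_j$. Theorem \ref{thm:visitor} then shows that $\Db(S_1\cap\cdots\cap S_c)$ embeds in the derived category of a weak Fano manifold. For $c=1$, this covers every smooth hypersurface in $Y$.
\end{example}

\end{document}
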